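# Wandering domains with prescribed internal dynamics of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamics of an entire function along an orbit of simply connected wandering domains, and with it the grand orbit relation, is encoded by a sequence of holomorphic self-maps of the unit disk. We determine exactly which sequences occur: each map must become proper when paired with a function in the Dirichlet space. Earlier realization theorems were confined to finite Blaschke products. As applications, we characterize the inner functions associated with simply connected Fatou components, and show that discrete and indiscrete grand orbits can coexist in wandering domains of infinite degree.

## 1. Introduction

Let $f$ be a transcendental entire function. Its *Fatou components* are the components of the set on which the iterates $f^n$ are normal, and a component that is not eventually periodic is a *wandering domain*. Given a wandering domain $U_0$, let $U_n$ be the Fatou component containing $f^n(U_0)$. If the $U_n$ are simply connected, with Riemann maps $\varphi_n:\mathbb D\to U_n$, we obtain holomorphic maps
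$$g_n=\varphi_{n+1}^{-1}\circ f\circ\varphi_n:\mathbb D\to\mathbb D .$$
We then say that $f$ *realizes* the sequence $(g_n)$.

Two points lie in the same *grand orbit* if their forward orbits meet. For $\varphi_0(z)$ and $\varphi_0(w)$, this happens exactly when some composition $g_n\circ\dots\circ g_0$ identifies $z$ and $w$. Whether this relation is discrete is a basic distinction in the Teichmüller theory of McMullen and Sullivan [McS]. Evdoridou, Fagella, Geyer and Pardo-Simón showed that both behaviors can occur in a single wandering domain [EFGP, Theorem B], by realizing a suitable sequence of Blaschke products.

### Motivation and statement of results

To describe all possible internal dynamics, and hence all possible grand orbit relations, one has to answer the following question.

**Q.** Which sequences $(g_n)$ are realized by entire functions?

Evdoridou, Rempe and Sixsmith realized any single finite Blaschke product of degree at least two [ERS]. Sequences were realized approximately in [BEFRS], and exactly in [EFGP, Theorem D] under the assumption of uniform hyperbolicity. The strongest result known to us is due to Evdoridou, Martí-Pete and Rempe [EMR, Theorems 1.1 and 1.5]. It concerns dynamics on compact sets, and implies that every sequence of finite Blaschke products is realized.

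Infinite degree forces the domains to be unbounded, and there are then obstructions. Each $g_n$ must be inner and, by a theorem of Heins, must take all values but at most one infinitely often [ERS, Proposition 1.1]. The examples that have been computed belong to special families [ERS, Bet].

**Definition 1.1.** A holomorphic map $g:\mathbb D\to\mathbb D$ is *almost proper* if there is a holomorphic function $h$ on $\mathbb D$ with $\int_{\mathbb D}|h'|^2<\infty$ such that $(g,h):\mathbb D\to\mathbb D\times\mathbb C$ is proper.

Finite Blaschke products correspond to $h=0$. Our main result answers the question completely.

**Theorem A (Realization of arbitrary sequences).** *A sequence $(g_n)$ of holomorphic self-maps of $\mathbb D$ is realized by a transcendental entire function if and only if every $g_n$ is almost proper. The wandering domains can then be chosen to be escaping.*

No uniformity in $n$ is required. For a single map we obtain the following, where cap denotes logarithmic capacity.

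**Theorem B (Associated inner functions).** *For a holomorphic map $g:\mathbb D\to\mathbb D$, the following are equivalent.*

- *(a) $g$ is almost proper.*
- *(b) For every $r<1$, $\operatorname{cap}\{z: s<|z|<1,\ |g(z)|<r\}\to0$ as $s\to1$.*
- *(c) Up to Riemann maps, $g$ is a restriction $f:U\to V$, where $f$ is transcendental entire, $V\ne\mathbb C$ is a simply connected domain, and $U$ is a component of $f^{-1}(V)$.*
- *(d) The same holds with $U$ and $V$ wandering domains of $f$.*

These maps can be singular at every point of the unit circle; see Example 3.2.

The coexistence example in [EFGP] follows an idea of McMullen, which is to place the dynamics of a polynomial inside a wandering orbit. Theorem A allows any transcendental entire function in place of the polynomial.

**Theorem C (Coexistence in infinite degree).** *Let $E$ be a transcendental entire function. There are simply connected domains $D_0\subset D_1\subset\cdots$ exhausting $\mathbb C$, an entire function $f$ with an orbit of wandering domains $(U_n)$, and conformal maps $\theta_n:U_n\to D_n$ with $\theta_{n+1}\circ f=E\circ\theta_n$.*

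*For a suitable $E$, the map $f$ has infinite degree on every $U_n$, and $U_0$ contains nonempty open sets $W_1,W_2$ such that each grand orbit meets $W_1$ at most once, while each point of $W_2$ is an accumulation point of its grand orbit.*

These results have two limitations. We do not control the singular values that $f$ acquires outside the $U_n$. So, unlike [EFGP, Theorem B], Theorem C does not assert that $W_1,W_2$ avoid the closure of the singular grand orbits. Also, Lyubich asked which inner functions are *conjugate* to the dynamics on an invariant Fatou component (see [ERS]). For that question Theorem B gives only a necessary condition.

The difficulty in Theorem A is that $g_n$ need not continue across the unit circle, whereas $f$ must continue across $\partial U_n$. We use a starlike function to send the part of the disk responsible for this to infinity, which lets us enlarge the Riemann surfaces of finitely many of the $g_n$. We then glue pieces of these enlargements into a model for the whole sequence.

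Finally, we turn the model into an entire function. This last step is a non-compact counterpart of [EMR], and uses the approximation scheme of Eremenko and Lyubich [EL]. Building starlike functions from logarithmic potentials is classical; see [Pom].

**Structure of the article.** Section 2 contains preliminaries, and Section 3 studies almost proper maps. Section 4 treats finite sequences, and Section 5 constructs the model. Theorems A and B are proved in Section 6, and Theorem C in Section 7.

## 2. Preliminaries

### 2.1. Notation and basic definitions

We write $\mathbb D_r=\{|z|<r\}$ and $[t]=\max(0,\min(1,t))$. The *main component* of an open set is the one containing $0$. Closures and boundaries of subsets of $\mathbb D$ are taken in $\mathbb D$ unless otherwise stated. A function *tends to infinity along* $T\subset\mathbb D$ if it does so as $|z|\to1$ in $T$. For standard facts on conformal maps, capacity and quasiconformal maps, see [Pom, Ran, BF].

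All surfaces are non-compact, so a connected one with $H_1=0$ is simply connected. We often use the following consequence of the maximum principle. If $p:X\to Y$ is a nonconstant holomorphic map of simply connected surfaces, and $G\subset X$, $G'\subset Y$ are simply connected domains, then the components of $G\cap p^{-1}(G')$ are simply connected.

A *Dirichlet function* is a continuous real function $u\in W^{1,2}_{\rm loc}$ with finite energy $\mathcal E(u)=\int|\nabla u|^2$. Precomposition with a $\kappa$-quasiconformal map, or with a holomorphic map of valence at most $\kappa$, multiplies energy by at most $\kappa$. If $u$ is constant on the boundary of an open set, replacing it by that constant inside or outside the set does not increase its energy.

Let $\mathcal S$ be the compact class of starlike univalent functions $\sigma(z)=z+\cdots$ on $\mathbb D$. They satisfy $|z|/4\le|\sigma(z)|\le|z|/(1-|z|)^2$. The class is closed under geometric means $z\prod(\sigma_k/z)^{t_k}$, where $t_k\ge0$ and $\sum t_k=1$. For a probability measure $\lambda$ on $\mathbb D$, it contains
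$$\sigma_\lambda(z)=z\exp\Big(2\int\log\frac1{1-\bar wz}\,d\lambda(w)\Big).$$

**Definition 2.1.** A closed set $T\subset\mathbb D$ is *sparse* if some $\sigma\in\mathcal S$ tends to infinity along $T$.

Geometric means with weights $2^{-k}$ show two things. First, a single $\sigma$ serves for countably many sparse sets. Second, $T$ is sparse provided that, for each $b$, some $\sigma\in\mathcal S$ has $|\sigma|\ge b$ on $T$ outside a compact set. (Use $b=\exp4^k$.)

### 2.2. Estimates for starlike functions

A set is *visible* from $z\in\mathbb D$ if it meets every circle about $z$ of pseudo-hyperbolic radius between $1/4$ and $1/2$. For example, the complement of a simply connected domain is visible from each of its points.

**Lemma 2.2 (From small energy to large values).** *For each $b$ there is $\delta>0$ with the following property. Let $u$ be a Dirichlet function on $\mathbb D$ with $\mathcal E(u)\le\delta$ and $u\le0$ on $\{|z|=1/2\}$. Then some $\sigma\in\mathcal S$ has $|\sigma(z)|\ge b$ at every $z$ from which $\{u\ge1\}$ is visible.*

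*Proof.* Let $v$ be the harmonic function with the boundary values of $u$, so that $\mathcal E(v)\le\delta$. By Cauchy–Schwarz, the means of $u$ over the circles $|z|=t\ge1/4$ are within $O(\sqrt\delta)$ of $v(0)$. Also, $u$ has oscillation $O(\sqrt\delta)$ on one such circle with $t\le1/2$. By Möbius invariance, the same holds about any center. Hence, for small $\delta$, we have $v(z)-v(0)\ge1/2$ at all the points $z$ in question.

By compactness of $\mathcal S$, it suffices to treat a finite set $X$ of such points. Let $\lambda$ minimize
$$I(\lambda)=\iint\log\frac1{|1-\bar wz|}\,d\lambda\,d\lambda=\sum_{k\ge1}\frac{|m_k|^2}k,\qquad m_k=\int z^k\,d\lambda,$$
among probability measures on $X$. The first variation gives $\log|\sigma_\lambda(z)/z|\ge2I(\lambda)$ on $X$. Writing $v-v(0)=\operatorname{Re}\sum a_kz^k$, we have $\mathcal E(v)=\pi\sum k|a_k|^2$, and so
$$\tfrac12\le\operatorname{Re}\sum a_km_k\le\big(\delta I(\lambda)/\pi\big)^{1/2}.$$
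Thus $|\sigma_\lambda(z)/z|\ge e^{\pi/(2\delta)}$ on $X$. For small $\delta$ this forces $|z|>1/2$, and then $|\sigma_\lambda(z)|\ge b$. ∎

Applying the lemma to $(u-c)/t$ with $t$ large gives the following.

**Corollary 2.3.** *Let $T\subset\mathbb D$ be closed and let $u$ be a Dirichlet function. Suppose that, for each $t$, the set $\{u\ge t\}$ is visible from all points of $T$ outside a compact set. Then $T$ is sparse. This applies if $u\to\infty$ along $T$ and each point of $T$ lies in a connected subset of $T$ that is not relatively compact.*

### 2.3. Extension of coverings

**Lemma 2.4.** *Let $L$ be a simply connected domain in a simply connected surface $S$, and let $Q\subset L$ be closed in $S$.*

- *(a) Each component of $S\setminus Q$ contains exactly one component of $L\setminus Q$, and the two have the same homology.*

*Suppose also that $L\subset\mathbb D$ and $Q=L\cap\overline{\mathbb D}_\rho$. Call a map to $L$ or $S$* regular *if it is a covering, possibly of degree zero, over each component of the complement of $Q$.*

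- *(b) Every regular map $p:W\to L$ extends to a regular map $p:X\to S$ with $p^{-1}(L)=W$.*
- *(c) If $p:X\to S$ is regular, then $X$ is connected, or simply connected, if and only if $p^{-1}(L)$ is.*
- *(d) If $p:X\to S$ and $p':X'\to S$ are regular, every embedding $e:p^{-1}(L)\to p'^{-1}(L)$ with $p'\circ e=p$ extends to an embedding $X\to X'$ satisfying the same equation. The extension is onto if $e$ is.*

*Proof.* By excision, $H_*(S\setminus Q,L\setminus Q)=H_*(S,L)=0$, which proves (a).

Under the extra assumption, the components of $L\setminus Q$ are disks or annuli. By (a), the inclusion $L\setminus Q\to S\setminus Q$ is then a homotopy equivalence. So coverings, and maps between them, extend uniquely from the first space to the second. Gluing in the part over $L$ gives (b) and (d). The inclusion of the covering spaces is again a homotopy equivalence, so excision gives $H_*(X,p^{-1}(L))=0$. This proves (c). ∎

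## 3. Almost proper maps

**Proposition 3.1 (Characterization).** *Conditions (a) and (b) of Theorem B are equivalent to each other and to each of the following.*

- *(e) Every set $T_r=g^{-1}(\overline{\mathbb D}_r)$, $r<1$, is sparse.*
- *(f) Some univalent function tends to infinity along every $T_r$.*

*Proof.* By the Schwarz–Pick lemma, the closed disks of pseudo-hyperbolic radius $1/2$ about points of $T_r$ lie in $\{|g|<r'\}$ for some $r'<1$. So (a) implies (e), by Corollary 2.3 with $u=|h|$. We have already seen that (e) implies (f).

Let $\varphi$ be univalent and $a\notin\varphi(\mathbb D)$. Since $\sqrt{\varphi-a}$ omits a disk, some affine image $\psi$ of it satisfies $|\psi|>3$. Put $h=\log\log\psi$. Then
$$\int_{\mathbb D}|h'|^2\le\int_{|w|>3}\frac{dA(w)}{|w|^2\log^2|w|}<\infty,\qquad h\to\infty\text{ whenever }\varphi\to\infty.\tag{3.1}$$
Thus (f) implies (a).

For $\sigma\in\mathcal S$, the Herglotz formula shows that $\frac12\log|\sigma(z)/z|$ is the logarithmic potential of a probability measure on the unit circle. Hence $\operatorname{cap}\{|\sigma|\ge b\}\le b^{-1/2}$, and (e) implies (b).

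Finally, assume (b). Take finitely many points of $T_r$ close to the unit circle. Let $\lambda$ be the equilibrium measure of the union of the above disks about them, and let $c$ be the capacity of this union. By (b), $c$ is uniformly small. Write
$$\log\frac1{|\zeta-w|}=\log\frac1{|1-\bar w\zeta|}+\log\Big|\frac{1-\bar w\zeta}{\zeta-w}\Big|,$$
and average in $\zeta$ over the boundary of one of the disks, using harmonic measure at its hyperbolic center $z$. The first term on the right is harmonic, and the second has mean at most $\log2$. Integrating in $w$ gives $|\sigma_\lambda(z)/z|\ge(2c)^{-2}$. Compactness of $\mathcal S$ now gives (e). ∎

**Example 3.2.** By (b), an inner function is almost proper if its set of singularities on the unit circle has capacity zero.

So is a Blaschke product whose zeros satisfy the Shapiro–Shields condition $\sum1/\log\frac2{1-|a_k|}<\infty$. Indeed, outside the disk $|z-a_k|<\sqrt{1-|a_k|}$, the $k$-th factor $b_k$ satisfies $1-|b_k|^2\le4\sqrt{1-|a_k|}$, and these bounds are summable. So for any $k_0$, the set in (b) lies in the union of the disks with $k\ge k_0$ once $s$ is close to $1$. The capacity of this union tends to zero as $k_0\to\infty$ [Ran, Theorem 5.1.4]. Such zeros can accumulate on the whole circle.

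On the other hand, by Beurling's theorem $h$ has finite radial limits outside a set of capacity zero. So an almost proper map cannot have radial limits in $\mathbb D$ on a set of positive capacity.

Next we exhaust the disk by domains on which $g$ behaves like a finite Blaschke product. Call an exhaustion $(K^m)$ of $\mathbb D$ *tight* if, for all $m$ and $\varepsilon>0$, there are $m'>m$ and a Dirichlet function $\chi:\mathbb D\to[0,1]$ with $\mathcal E(\chi)<\varepsilon$ that is $0$ on $K^m$ and $1$ outside $K^{m'}$.

If $w\ge0$ is a Dirichlet function and $g$ is proper on its support, define
$$g_*w(y)=\Big(\sum_{g(z)=y}w(z)^2\Big)^{1/2},$$
counting multiplicities. This function is continuous. Off a discrete set it is locally the Euclidean norm of finitely many branches of $w\circ g^{-1}$. Hence it is a Dirichlet function, and $\mathcal E(g_*w)\le\mathcal E(w)$.

From now until the end of Section 5, $(g_n)$ is a sequence of almost proper maps with $g_n(0)=0$.

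**Proposition 3.3 (Cores).** *For each $n$ there is a tight exhaustion of $\mathbb D$ by simply connected domains $0\in K_n^1\subset K_n^2\subset\cdots$, with boundaries $\Gamma_n^m$, such that:*

- *(a) $K_n^m$ is a component of a set locally defined by finitely many real-analytic inequalities;*
- *(b) $\Gamma_n^m$ is sparse, and $g_n$ is proper on $\overline{K_n^m}$;*
- *(c) for all $m,m'$, the map $g_n$ has bounded valence on $K_n^m\cap g_n^{-1}(K_{n+1}^{m'})$. Its critical values there, and the set $g_n(\Gamma_n^m)\cap K_{n+1}^{m'}$, lie in a compact subset of $\mathbb D$.*

*Proof.* We proceed by induction on $n$, showing also that each $g_n(\Gamma_n^m)$ is sparse. By Proposition 3.1 and (3.1), there is a holomorphic $h$ with $\int|h'|^2<\infty$ that tends to infinity along every $g_n^{-1}(\overline{\mathbb D}_r)$ and, if $n\ge1$, along every $g_{n-1}(\Gamma_{n-1}^m)$.

Split its Taylor series as $h(0)+\sum_{j\ge1}h_j$, where the $h_j$ are polynomials vanishing at $0$ and $\int|h_j'|^2\le16^{-j}$ for $j\ge2$. Put $u_j=2^j|h_j|$ and $u=\sup_ju_j$. Since $u_j\to0$ locally uniformly, $u$ is a subharmonic Dirichlet function. Also $|h|\le|h(0)|+u$, so $g_n$ is proper on each set $\{u\le t\}$.

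Choose $0<c_1<c_2<\cdots\to\infty$ such that no $u_j$ is identically $c_m$ on the unit circle. Let $K_n^m$ be the main component of $\{u<c_m\}$. It is simply connected and satisfies (a). The functions $[(u-c_m)/(c_{m'}-c_m)]$, set equal to $1$ outside $K_n^{m'}$, show tightness.

Fix $m$ and write $\Gamma=\Gamma_n^m$. Each $u_j$ takes the value $c_m$ at only finitely many points of the unit circle. List all these points as $\zeta_1,\zeta_2,\dots$. The Dirichlet function
$$v=\sum_jju_j+\sum_i2^{-i}\log\log\frac6{|z-\zeta_i|}$$
tends to infinity along $\Gamma$, because at each point of $\Gamma$ some $u_j$ equals $c_m$. Since $K_n^m$ is simply connected, either $\Gamma$ is compact or it has no compact component. By Corollary 2.3, $\Gamma$ is sparse.

Let $\beta=[c_m+1-u]$. By dominated convergence, $\mathcal E(\min(\beta,v/t))\to0$ as $t\to\infty$. So, if $t_k$ grows fast enough, $w=\sum_k\min(\beta,v/t_k)$ is a Dirichlet function. It is supported in $\{u\le c_m+1\}$ and tends to infinity along $\Gamma$. Hence $(g_n)_*w$ tends to infinity along $g_n(\Gamma)$. As $g_n$ is proper on $\Gamma$, Corollary 2.3 shows that $g_n(\Gamma)$ is sparse.

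It remains to prove (c). The function $h$ used at level $n+1$ is bounded on $K_{n+1}^{m'}$, so $g_n(\Gamma)\cap K_{n+1}^{m'}$ lies in some $\mathbb D_\rho$ with $\rho<1$. By (a), $K_{n+1}^{m'}\setminus\overline{\mathbb D}_\rho$ has finitely many components, each a disk or an annulus. Over each of them $g_n|_{K_n^m}$ is proper, and so has finite degree. It has finitely many critical points there, by the Riemann–Hurwitz formula and planarity. The preimage of $\overline{\mathbb D}_\rho$ in $\overline{K_n^m}$ is compact, and (c) follows. ∎

Fix a *height* $N\ge1$. Put $W_N^m=K_N^m$ and, for $n<N$, let $W_n^m$ be the main component of $K_n^m\cap g_n^{-1}(W_{n+1}^m)$. These domains are simply connected and exhaust $\mathbb D$ as $m\to\infty$.

**Lemma 3.4.** *Each exhaustion $(W_n^m)_m$ is tight.*

*Proof.* We use descending induction on $n$. Fix $m$ and $\varepsilon$. Choose $\chi_1$ with energy less than $\varepsilon$ that is $0$ on $K_n^m$ and $1$ outside some $K_n^l$. Choose a Dirichlet function $0\le w\le1$ that is $1$ on $K_n^l$ and $0$ outside a larger core, and put $\nu=(g_n)_*w$. Then $\nu^2$ bounds the valence of $g_n$ on $K_n^l$. By Proposition 3.3(c), $\nu\le a$ on $W_{n+1}^m$ for some $a\ge1$.

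For $b>a$, let $\eta=[\log(\nu/a)/\log(b/a)]$. If $b$ is large, then
$$\int_{K_n^l}|\nabla(\eta\circ g_n)|^2\le\int\nu^2|\nabla\eta|^2\le\frac{\mathcal E(\nu)}{\log^2(b/a)}<\varepsilon .$$
Now choose $\chi_2$ with energy less than $\varepsilon/b^2$ that is $0$ on $W_{n+1}^m$ and $1$ outside some $W_{n+1}^{m'}$, $m'\ge l$.

The function $\chi=\max(\chi_1,\eta\circ g_n,\chi_2\circ g_n)$ vanishes on $W_n^m$. On $\{\chi<1\}$ the valence of $g_n$ is at most $b^2$, so $\mathcal E(\chi)<3\varepsilon$. Since $\chi=1$ on $\partial W_n^{m'}$, we may set it equal to $1$ outside $W_n^{m'}$. ∎

## 4. Envelopes and windows

### 4.1. Envelopes

For each height $N$, fix $\sigma\in\mathcal S$ that tends to infinity along every $\Gamma_N^m$, and put $V=\sigma(\mathbb D)$. Call $\rho<1$ *admissible for $m$* if $\mathbb D_\rho$ contains the compact sets of Proposition 3.3(c), with $m'=m$, for all $n<N$.

**Proposition 4.1 (Envelopes).** *There are simply connected Riemann surfaces $Y_0,\dots,Y_N$, each containing $\mathbb D$ as a subdomain, holomorphic maps $F_n:Y_n\to Y_{n+1}$ extending $g_n$, and simply connected domains $Y_n^1\subset Y_n^2\subset\cdots\subset Y_n$ such that:*

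- *(a) $Y_N=\mathbb C$, with $\mathbb D$ embedded by $\sigma$. Moreover, $F_n^{-1}(\mathbb D)=\mathbb D$, and all critical points of $F_n$ lie in $\mathbb D$.*
- *(b) $Y_n^m\cap\mathbb D=W_n^m$ and $\partial Y_n^m\subset\mathbb D$. Each $\Gamma_n^m$ is closed in $Y_n$.*
- *(c) $F_n$ is proper on $\overline{Y_n^m}$. It maps $Y_n^m$ into $Y_{n+1}^m$ with bounded valence, and as a covering over $Y_{n+1}^m\setminus\overline{\mathbb D}_\rho$ if $\rho$ is admissible for $m$.*

*Proof.* By the choice of $\sigma$, the set $\Gamma_N^m$ is closed in $Y_N$. Let $Y_N^m$ be the main component of its complement. Lemma 2.4(a) gives the required properties.

Suppose that level $n+1$ has been constructed. The map $g_n:W_n^m\to W_{n+1}^m$ is proper and unbranched over the complement of $\overline{\mathbb D}_\rho$. By Lemma 2.4, it extends to a regular map $F_n:Y_n^m\to Y_{n+1}^m$, with $Y_n^m$ simply connected and with the same bound on the valence. We give $Y_n^m$ the complex structure that makes $F_n$ holomorphic.

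By Lemma 2.4(d), applied over $Y_{n+1}^m$, the inclusion $W_n^m\subset W_n^{m+1}$ extends to an embedding $Y_n^m\subset Y_n^{m+1}$ compatible with $F_n$. Let $Y_n=\bigcup_mY_n^m$. Then (a) holds, and $Y_n^m\cap\mathbb D=W_n^m$.

Let $x_k\in Y_n^m$ and $F_n(x_k)\to y\in Y_{n+1}$. If $y\in\mathbb D$, then eventually $x_k\in W_n^m$, and a subsequence converges in $\mathbb D$ by Proposition 3.3(b). Otherwise $y\in Y_{n+1}^m\setminus\overline{\mathbb D}_\rho$, where $F_n|_{Y_n^m}$ is a finite covering, and a subsequence converges in $Y_n^m$. This proves properness and $\partial Y_n^m\subset\mathbb D$.

Finally, by Proposition 3.3(b) and (c),
$$\Gamma_n^m\cap W_n^{m'}\text{ is relatively compact in }\mathbb D\qquad(n<N).\tag{4.1}$$
Since the $Y_n^{m'}$ exhaust $Y_n$, the set $\Gamma_n^m$ is closed in $Y_n$. ∎

Put $p_n=F_{N-1}\circ\dots\circ F_n:Y_n\to\mathbb C$, with $p_N$ the identity. This map is proper on $\overline{Y_n^m}$, has bounded valence on $Y_n^m$, and satisfies $p_n^{-1}(V)=\mathbb D$.

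### 4.2. Windows

We now slit the envelopes so that they approximate $\mathbb D$. Choose a dense sequence in $\partial V$. Let $\Lambda_l$ be the union of the rays $\{ta:t\ge1\}$ over its first $l$ points $a$. As $V$ is starlike, $\Lambda_l\cap V=\emptyset$.

Let $Z_n^l\supset\mathbb D$ be the main component of $Y_n\setminus p_n^{-1}(\Lambda_l)$. It is simply connected and hyperbolic. Let $\Theta_n^l:Z_n^l\to\mathbb D$ be its Riemann map, fixing $0$ with positive derivative. Then
$$\Theta_n^l\to\mathrm{id}\quad\text{locally uniformly on }\mathbb D\text{ as }l\to\infty.\tag{4.2}$$
Indeed, any limit $\phi$ of the inverse maps has $\phi'(0)\ge1$. By Hurwitz's theorem, $p_n\circ\phi$ omits every $\Lambda_l$, so its image lies in $V$. Thus $\phi(\mathbb D)\subset\mathbb D$, and $\phi=\mathrm{id}$ by the Schwarz lemma.

For $R\ge1$, let $S_n(m,R,l)$ be the main component of $Y_n^m\cap p_n^{-1}(\mathbb D_R\setminus\Lambda_l)$. We call the family $S_n=S_n(m,R,l)$, $0\le n\le N$, a *window of height $N$*. Each $S_n$ is simply connected and, for $n<N$, is the main component of $Y_n^m\cap F_n^{-1}(S_{n+1})$. It contains any given compact subset of $\mathbb D$ once $m$ and $R$ are large, independently of $l$.

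**Lemma 4.2 (Cutoff functions).** *Given $m,R$ and $\varepsilon>0$, there are $m^*>m$ and $R^*>R$ with the following property. For all large $l$ and all $n\le N$, there is a Dirichlet function $\chi:Z_n^l\to[0,1]$ with $\mathcal E(\chi)<\varepsilon$ such that:*

- *(a) $\chi=0$ on $S_n(m,R,l)$, and $\chi=1$ near the complement of $S^*=S_n(m^*,R^*,l)$;*
- *(b) for each $\eta>0$, the set $\{\chi<1\}\cap\{\operatorname{dist}(p_n,\Lambda_l)\ge\eta\}$ is relatively compact in $S^*$.*

*Proof.* By Lemma 3.4, choose $m^*$ and a function $u$ of small energy that is $0$ on $W_n^m$ and $1$ outside $W_n^{m^*}$. Since $p_n$ has bounded valence on $Y_n^{m^*}$, the function
$$\chi_2=\big[\log(|p_n|/R)/\log(R^*/R)\big]$$
has small energy there if $R^*$ is large.

The parts of $\partial Y_n^m$ and $\partial Y_n^{m^*}$ in $\{|p_n|\le R^*\}$ are compact subsets of $\mathbb D$, on which $u$ is $0$ and $1$ respectively. By (4.2), for large $l$ the function $\chi_1=[3u\circ\Theta_n^l-1]$ takes the same values on them. Restrict $\chi_1$ to $S^*$ and set it equal to $0$ on $Y_n^m$.

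Now $\max(\chi_1,\chi_2)$ has small energy on $S^*$, vanishes on $S_n(m,R,l)$, and tends to $1$ at the boundary of $S^*$ in $Z_n^l$. So $\chi=[2\max(\chi_1,\chi_2)]$, extended by $1$, satisfies (a). Part (b) follows from (a) and the properness of $p_n$ on $\overline{Y_n^{m^*}}$. ∎

### 4.3. Increasing the height

The next proposition is the key step. Primes denote objects of height $N+1$.

**Proposition 4.3 (Transition).** *Let $S_n=S_n(m,R,l)$ be a window of height $N$, and let $\kappa>1$ and $\rho<1$. There are $m_1,R_1$ such that, for all large $l'$ and all $n\le N$, there are simply connected domains*
$$0\in M_n\subset P_n:=S_n'(m_1,R_1,l')$$
*and $\kappa$-quasiconformal embeddings $j_n:M_n\to S_n$ with these properties:*

- *(a) $F_n'(M_n)\subset M_{n+1}$ and $j_{n+1}\circ F_n'=F_n\circ j_n$ for $n<N$;*
- *(b) $M_n\cap\overline{\mathbb D}_\rho=S_n\cap\overline{\mathbb D}_\rho$, and $j_n$ is the identity on this set;*
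- *(c) $j_n(x)$ leaves every compact subset of $S_n$ as $x$ tends to a boundary point of $M_n$ in $Z_n'^{\,l'}$;*
- *(d) $p_n(j_n(M_n))$ is relatively compact in $\mathbb C\setminus\Lambda_l$.*

*Proof.* Increase $\rho$ so that it exceeds $3/4$, is admissible for $m$, and satisfies $|\sigma|>10R$ on $\Gamma_N^m\setminus\mathbb D_\rho$. Write $\Lambda=\Lambda_l$.

Apply Lemma 2.4(a) to the inclusion $V\cap\mathbb D_R\subset\mathbb D_R\setminus\Lambda$, with $Q$ the part of $\Gamma_N^m$ in these domains. It shows that $S_N\cap\mathbb D$ is connected. By Proposition 3.3(a), $S_N\cap\overline{\mathbb D}_\rho$ has finitely many components. So for some $\rho'\in(\rho,1)$ it lies in the main component $L_N$ of $S_N\cap\mathbb D_{\rho'}$. Fix $\rho''\in(\rho',1)$.

*Step 1: perturbing $\sigma$.* For $\tau\in\mathcal S$ put
$$\sigma^*=z(\sigma/z)^{1-t}(\tau/z)^t\in\mathcal S .$$
As $t\to0$, $\sigma^*\to\sigma$ locally uniformly, and uniformly in $\tau$. We claim that for small $t$ there is a $\sqrt\kappa$-quasiconformal embedding $\beta$ of $\sigma^*(\mathbb D)$ such that:

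- its image is relatively compact in $\mathbb C\setminus\Lambda$;
- it is the identity on a fixed neighborhood of $\sigma(\overline{\mathbb D}_{\rho''})$;
- $|\beta(w)|>R$ whenever $|w|\ge2R$.

Let $a_i\in\partial V$ be the tips of the disjoint rays forming $\Lambda$. By the kernel theorem, $\sigma^*$ omits points $a_i^*$ close to $a_i$, and hence omits the rays starting at them. Take smooth functions $b_i$ with disjoint supports missing $\sigma(\overline{\mathbb D}_{\rho''})$. Choose $b_i$ equal to $1$ near the $i$-th ray and invariant under dilations near infinity. Then
$$w\mapsto w\exp\Big(\sum_ib_i(w)\log(a_i/a_i^*)\Big)$$
is a quasiconformal homeomorphism taking $\sigma^*(\mathbb D)$ into $\mathbb C\setminus\Lambda$. Its dilatation and its ratio with $w$ are uniformly close to $1$.

Follow this map by a self-embedding of $\mathbb C\setminus\Lambda$, obtained by conjugating a slight radial compression of $\mathbb D$ with a Riemann map. Take the compression to be the identity on a large subdisk, with dilatation close to $1$ and relatively compact image. The Riemann map extends continuously to the closed disk in the spherical metric, so the self-embedding is spherically close to the identity. The composition is the required $\beta$.

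*Step 2: level $N$.* Write $Z=Z_N'^{\,l'}$, and let $\Theta$ be its Riemann map. By (4.2), if $t$ is small and $l'$ is large, then $\sigma^*\circ\Theta$ is as close as we wish to $\sigma$ near $\overline{\mathbb D}_{\rho''}$. Interpolating between $(\sigma^*\circ\Theta)^{-1}\circ\sigma$ and the identity gives a $\sqrt\kappa$-quasiconformal diffeomorphism $\alpha$ of $Z$, supported in $\mathbb D_{\rho''}$, such that
$$\Psi=\beta\circ\sigma^*\circ\Theta\circ\alpha:Z\to\mathbb C$$
equals $\sigma$ on $\overline{\mathbb D}_{\rho'}$ and satisfies $|\Psi-\sigma|<1$ on $\mathbb D_{\rho''}$.

Fix such a $t$, also requiring $(9R)^{1-t}8^{-t}\ge2R$. Choose $b>2$ with $b^t8^{t-1}\ge2R$, and take $\delta$ from Lemma 2.2. Apply Lemma 4.2 at height $N+1$, with $\varepsilon=\delta$, to parameters whose windows contain $\overline{\mathbb D}_{\rho''}$. This gives $m_1\ge m$ and $R_1$.

For large $l'$, Lemma 2.2 applied to $\chi\circ\Theta^{-1}$ gives $\tau\in\mathcal S$ with $|\tau|\ge b$ outside $\Theta(P_N)$. We use this $\tau$. By the growth estimates and the choice of $b$,
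$$|\Psi|>R\quad\text{on }Z\setminus P_N .$$

We also have $|\Psi|>R$ on $(\Gamma_N^m\cap P_N)\setminus\mathbb D_\rho$. Inside $\mathbb D_{\rho''}$ this follows from $|\Psi-\sigma|<1$. By (4.1) at height $N+1$, the remaining points lie in a compact subset of $\mathbb D$ that is independent of $l'$. For large $l'$ they therefore satisfy $|\sigma\circ\Theta|>9R$ and $|\Theta|>1/2$, so that $|\sigma^*\circ\Theta|\ge2R$.

Let $M_N$ be the main component of $\Psi^{-1}(S_N)$, and let $j_N=\Psi|_{M_N}$. Then $M_N$ is simply connected, lies in $P_N$, and satisfies (b)–(d). It avoids $\Gamma_N^m$, by the previous paragraph and because $\Psi=\sigma$ on $\overline{\mathbb D}_\rho$. Lemma 2.4(a) in $Y_N'$ then gives $M_N\cap\mathbb D\subset K_N^m$. Thus the following holds for $n=N$.

$(*)$ We have $M_n\cap\mathbb D\subset K_n^m$. There is a simply connected domain $0\in L_n\subset\mathbb D\cap M_n\cap S_n$, containing $M_n\cap\overline{\mathbb D}_\rho$ and $S_n\cap\overline{\mathbb D}_\rho$, on which $j_n$ is the identity.

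*Step 3: lifting.* Suppose that level $n+1$ has been constructed, with $(*)$. Put $Q=L_{n+1}\cap\overline{\mathbb D}_\rho$. This set is closed in both $M_{n+1}$ and $S_{n+1}$.

Let $M_n$ be the main component of $F_n'^{-1}(M_{n+1})\setminus\Gamma_n^m$. By Lemma 2.4(a), $M_n\cap\mathbb D\subset K_n^m$. Hence $M_n\cap\mathbb D$ lies in $K_n^{m_1}\cap g_n^{-1}(W_{n+1}'^{\,m_1})$, which is disjoint from $\partial Y_n'^{\,m_1}$. It follows that $M_n\subset Y_n'^{\,m_1}$, and so $M_n\subset P_n$.

In particular, $F_n'$ is proper on $\overline{M_n}$. Every boundary point of $M_n$ lies on $\Gamma_n^m$ or maps to $\partial M_{n+1}$. Since $M_{n+1}\cap\mathbb D\subset K_{n+1}^m$ and $\rho$ is admissible for $m$, the map $F_n':M_n\to M_{n+1}$ is proper and unbranched over $M_{n+1}\setminus Q$. So it is regular. By Proposition 4.1(c), $F_n:S_n\to S_{n+1}$ is regular too.

By Lemma 2.4(c), the preimages of $L_{n+1}$ in $M_n$ and in $S_n$ are connected. Both are unions of components of $K_n^m\cap g_n^{-1}(L_{n+1})$, so both equal its main component $L_n$. This domain is simply connected, and hence so is $M_n$.

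Now apply Lemma 2.4(d), over the surface $j_{n+1}(M_{n+1})$, to the maps $j_{n+1}\circ F_n'$ and $F_n$. It extends the identity of $L_n$ to a homeomorphism
$$j_n:M_n\to S_n\cap F_n^{-1}\big(j_{n+1}(M_{n+1})\big)$$
satisfying (a). This equation shows that $j_n$ is $\kappa$-quasiconformal and satisfies (d). Since $g_n(\overline{\mathbb D}_\rho)\subset\overline{\mathbb D}_\rho$, we also obtain $(*)$, and therefore (b).

For (c), let $x\to x_0\in\partial M_n\cap Z_n'^{\,l'}$. If $F_n'(x_0)\in\partial M_{n+1}$, use (a) and (c) at level $n+1$. Otherwise $x_0\in\Gamma_n^m$ and $F_n'(x_0)\in Q$. Then eventually $x\in L_n$, so $j_n(x)=x\to x_0\notin S_n$. ∎

## 5. A model for the whole sequence

**Theorem 5.1 (The model).** *There are univalent maps $\iota_n:\mathbb D\to\mathbb D$ fixing $0$, simply connected domains $O_n\subset\mathbb D$, and holomorphic maps $F_n:O_n\to\mathbb D$ such that:*

- *(a) the closure $A_n$ of $\iota_n(\mathbb D)$ in $\mathbb D$ is sparse and contained in $O_n$;*
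- *(b) $F_n\circ\iota_n=\iota_{n+1}\circ g_n$;*
- *(c) $|\iota_n'(0)|\to1$ as $n\to\infty$.*

*Proof.* For a compact set $C$ in a surface $X$, let $c(C,X)$ be the infimum of the energies of Dirichlet functions that are $0$ on $C$ and $1$ outside a compact set. Put $c_0=c(\overline{\mathbb D}_{1/2},\mathbb D)=2\pi/\log2$ and $\rho_k=1-2^{-k}$.

*Choice of windows.* We choose windows $(S_n^k)_{n\le k}$ of height $k=1,2,\dots$, with cutoff functions $\chi_n^k$. Given the window of height $k$, apply Proposition 4.3 with $\rho=\rho_k$ and $\kappa=\exp(4^{-k})$. Enlarge the resulting $m_1,R_1$ so that the corresponding windows contain $\overline{\mathbb D}_{\rho_{k+1}}$. Apply Lemma 4.2 to these parameters with $\varepsilon=4^{-k-1}$, and then take $l'$ large. This gives the window of height $k+1$, with domains $M_n^{k+1}\subset S_n^{k+1}$ and embeddings $j_n^{k+1}:M_n^{k+1}\to S_n^k$. For $k=1$ only Lemma 4.2 is needed.

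Fix $n$ and omit it from the notation. For $k>n$ we have:

1. $\mathcal E(\chi^k)\le4^{-k}$, and $\chi^k=0$ on $\overline{\mathbb D}_{\rho_k}$ and on $M^k$, where defined.
2. $j^{k+1}$ is the identity on $\overline{\mathbb D}_{\rho_k}\subset M^{k+1}$.
3. $j^{k+1}(M^{k+1})\cap\{\chi^k<1\}$ is relatively compact in $S^k$, by Lemma 4.2(b) and Proposition 4.3(d).
4. The slit surface $Z^{(k)}\supset S^k$ has $c(\overline{\mathbb D}_{1/2},Z^{(k)})\ge c_0-1/k$. This can be arranged by (4.2).

*Gluing.* Let $\hat S^{n+1}=S^{n+1}$. Form $\hat S^{k+1}$ by attaching $S^{k+1}$ to $\hat S^k$ along $j^{k+1}$.

The result is Hausdorff. Otherwise there are $x_i\in M^{k+1}$ tending to a point of $S^{k+1}\setminus M^{k+1}$ such that $j^{k+1}(x_i)$ converges in $\hat S^k$. By Proposition 4.3(c), the limit is not in $S^k$. So it lies in $\hat S^{k-1}$, and eventually $j^{k+1}(x_i)\in M^k$. By 1 and 3, these points stay in a compact subset of $S^k$, which contradicts Proposition 4.3(c).

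By van Kampen's theorem, each $\hat S^k$ and their union $\hat S$ are simply connected. We regard the $S^k$ as subsets of $\hat S$. Then $S^{k'}\cap\hat S^k\subset M^{k+1}$ for all $k'>k$. Extend $\chi^k$ by $0$ on $\hat S^{k-1}$ and by $1$ outside $\hat S^k$. By 3, the extension equals $1$ near each point of $\hat S\setminus\hat S^k$, so it is continuous.

By 2, the inclusions $\overline{\mathbb D}_{\rho_k}\subset S^k$ define an embedding $\iota:\mathbb D\to\hat S$. Let $A$ be the closure of its image. Each point of $\iota(\mathbb D)$ lies in $S^k$ for all large $k$. Therefore $\iota(\mathbb D)\cap\hat S^{k-1}\subset M^k\cap M^{k+1}$ for $k\ge n+2$. By 1 and 3,
$$A\cap\hat S^{k-1}\text{ is relatively compact in }S^k.\tag{5.1}$$

So $A_n$ lies in the simply connected domain $O_n=\bigcup_{k\ge n+2}S_n^k$. By Proposition 4.3(a), the maps $S_n^k\to S_{n+1}^k$ combine to a map $F_n:O_n\to\hat S_{n+1}$ satisfying (b).

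*Complex structures.* We measure the distance between measurable conformal structures by the supremum of the logarithmic dilatation. Give $\hat S_n$ the structure $\mu_n$ that comes from $\mathbb D$ on $\iota_n(\mathbb D)$, and elsewhere from the first $S_n^k$ containing the point. It is within $4^{-n}$ of the structure of every $S_n^k$. Hence $F_n^*\mu_{n+1}$ is within $2\cdot4^{-n}$ of $\mu_n$, and the two agree on $\iota_n(\mathbb D)$.

Replace $\mu_n$ by $F_n^*\mu_{n+1}$ on $O_n$, simultaneously for all $n$, and repeat. Since $\sum4^{-n}<\infty$, this process converges. The limiting structures are invariant, unchanged on $\iota_n(\mathbb D)$, and within $4^{1-n}$ of the structure of every $S_n^k$. By the measurable Riemann mapping theorem, they make the $\hat S_n$ into Riemann surfaces on which $\iota_n$ and $F_n$ are holomorphic.

*Estimates.* Let $v$ be a competitor for $c(\iota_n(\overline{\mathbb D}_{1/2}),\hat S_n)$. Then $\max(v,\chi_n^{n+1})$ on $S_n^{n+1}$, extended by $1$, is a competitor for $c(\overline{\mathbb D}_{1/2},Z_n^{(n+1)})$. By 1 and 4,
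$$c\big(\iota_n(\overline{\mathbb D}_{1/2}),\hat S_n\big)\ge\exp(-4^{1-n})\Big(c_0-\frac1{n+1}-4^{-n-1}\Big).$$
The right side is positive, so $\hat S_n$ is hyperbolic. Identify it with $\mathbb D$ so that $\iota_n(0)=0$.

The right side also tends to $c_0$. If $|\iota_n'(0)|\le\lambda<1$, the Schwarz lemma places $\iota_n(\overline{\mathbb D}_{1/2})$ in a disk $\mathbb D_r$ with $r=r(\lambda)<1/2$. The left side is then at most $2\pi/\log(1/r)<c_0$. This proves (c).

Finally, fix $n$ and apply Lemma 2.2 to $\chi_n^k$ with $k$ large. It gives starlike functions that are arbitrarily large outside $\hat S_n^k$. By (5.1), $A_n$ is sparse. ∎

## 6. Realization by an entire function

A closed set in $\mathbb C$ is *full* if its complement has no bounded component. *Filling* a closed set means adding all such components.

**Proposition 6.1 (Realization on closed sets).** *Let $H_0,H_1,\dots$ be pairwise disjoint, unbounded, simply connected domains, only finitely many of which meet any compact set. Let $B$ be a closed Jordan disk disjoint from their closures. Let $A_n\subset H_n$ be closed in $\mathbb C$, and put $A=B\cup\bigcup A_n$.*

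*Let $O\supset A$ be an open set with simply connected components, and let $F$ be holomorphic and nowhere locally constant on $O$. Suppose that*
$$F(B)\subset\operatorname{int}B,\qquad F(A_n)\subset A_{n+1}\cup\operatorname{int}B .$$
*Then there are an entire function $f$ and a quasiconformal map $\Phi:\mathbb C\to\mathbb C$, conformal on $\operatorname{int}A$, with $f\circ\Phi=\Phi\circ F$ on $A$.*

*Proof.* It suffices to prove the following claim.

**Claim.** Given a compact set $C\subset O$ and $R,\varepsilon>0$, there are a $(1+\varepsilon)$-quasiconformal map $\Phi$, fixing $0$ and $1$ and conformal on $\operatorname{int}A$, and a holomorphic map $\tilde F$ on an open set $\tilde O\supset C\cup\overline{\mathbb D}_R$, such that:

- the hypotheses hold for $\tilde F$, $\tilde O$ and the $\Phi$-images of $B$, $A_n$, $H_n$;
- $\tilde F\circ\Phi=\Phi\circ F$ on $A$, and $|\tilde F-F|<\varepsilon$ on $C$.

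Indeed, apply the claim repeatedly, with $\varepsilon=2^{-k}$ and $R=k$, and with $C$ the disk obtained in the previous step. The holomorphic maps converge to an entire function. The compositions of the quasiconformal maps are normalized and have bounded dilatation, so a subsequence converges to the required $\Phi$.

*Proof of claim.* Take a closed disk $\Delta$ containing a neighborhood of $C\cup\overline{\mathbb D}_R\cup B$. Choose $N$ so that $H_n\cap\Delta=\emptyset$ for $n>N$.

Choose full closed neighborhoods $B^+\subset O\cap\Delta$ of $B$ and $A_n^+\subset O\cap H_n$ of $A_n$, with locally finite polygonal boundaries. We require that $B^+$ miss every $H_n$, and that
$$F(B^+)\subset\operatorname{int}B,\qquad F(A_n^+)\subset\operatorname{int}B\cup\begin{cases}\operatorname{int}A_{n+1}^+,&n<N,\\ H_{n+1},&n\ge N.\end{cases}\tag{6.1}$$
For $n<N$ we use descending induction. Filling preserves these inclusions by the maximum principle. Put $A^+=B^+\cup\bigcup A_n^+$.

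Let $X$ be the filling of $\Delta\cup A_0^+\cup\dots\cup A_N^+$. Each added component borders one of the finitely many arcs of $\partial\Delta\setminus A^+$, so $X\setminus A^+$ is bounded. For $n>N$, the domain $H_n$ is unbounded and so misses $X$. The open set
$$\Omega=\operatorname{int}X\cup\bigcup_{n>N}\operatorname{int}A_n^+$$
contains $A$ and has simply connected components.

Take a smooth, compactly supported function $\beta$ that is $1$ near $\overline{X\setminus A^+}$ and $0$ near $A\cup\bigcup_{n>N}A_n^+$. Take it locally constant near the critical points of $F$ in $A^+$. By Runge's theorem, $F$ is a locally uniform limit on $O$ of polynomials $q$. On $\Omega$ put
$$G=(1-\beta)F+\beta q .$$
This map is holomorphic outside the compact set $\Sigma=A^+\cap\operatorname{supp}\nabla\beta$, on which $F'\ne0$. If $q$ is close enough to $F$, then $G$ is quasiregular with dilatation as close to $1$ as we wish, and (6.1) holds for $G$ on $A^+\cap\Omega$.

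A $G$-orbit in $A_n^+$ next moves to $A_{n+1}^+$, or falls into $B$ and stays there, or leaves $\Omega$ and ends. So every orbit meets $\Sigma$ at most $N+2$ times. Pulling back the standard structure along orbits gives a $G$-invariant conformal structure with dilatation close to $1$. It is standard outside $\Omega$. It is also standard on $A$, since $A$ is forward invariant and $G=F$ near $A$.

Let $\Phi$ be the normalized map straightening this structure. Put $\tilde F=\Phi\circ G\circ\Phi^{-1}$ on $\tilde O=\Phi(\Omega)$. As $q\to F$, we have $\Phi\to\mathrm{id}$ locally uniformly, and $G\to F$ uniformly near $C$. The claim follows. ∎

**Proof of Theorem A.** *Necessity.* Let $f$ be entire, let $V\ne\mathbb C$ be a simply connected domain, and let $U$ be a component of $f^{-1}(V)$. For compact $C\subset V$, the set $U\cap f^{-1}(C)$ is closed in $\mathbb C$. So the Riemann map of $U$ satisfies Proposition 3.1(f), and the associated self-map of $\mathbb D$ is almost proper. This applies to $f:U_n\to U_{n+1}$.

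*Sufficiency.* After composing with automorphisms of $\mathbb D$, we may assume that $g_n(0)=0$. Take the model of Theorem 5.1, and let
$$H_n=\{|\operatorname{Re}z-4n-4|<2,\ \operatorname{Im}z>-1\}.$$
Choose a starlike function tending to infinity along $A_n$. It omits a ray. Compose it with a conformal map from the complement of that ray onto $\{|\operatorname{Re}z-4n-4|<1,\ \operatorname{Im}z>0\}$ that fixes infinity. We get a univalent map $\psi_n:\mathbb D\to H_n$ for which $\psi_n(A_n)$ is closed in $\mathbb C$.

As finite sets $X$ increase to a dense subset of $\partial\psi_n(\mathbb D)$, the hyperbolic density of $\mathbb C\setminus X$ at $\psi_n(0)$ tends to that of $\psi_n(\mathbb D)$. So by Theorem 5.1(c) we can choose finite sets $X_n\subset\partial\psi_n(\mathbb D)$ such that the hyperbolic derivative at $0$ of
$$\psi_n\circ\iota_n:\mathbb D\to\mathbb C\setminus X_n$$
tends to $1$. Lifting to the universal cover, we see that $\psi_n(\iota_n(\mathbb D))$ contains a hyperbolic ball of $\mathbb C\setminus X_n$ about $\psi_n(0)$ whose radius tends to infinity.

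Define $F$ as follows:

- $F=\psi_{n+1}\circ F_n\circ\psi_n^{-1}$ on the interior of a full closed neighborhood of $\psi_n(A_n)$ contained in $\psi_n(O_n)$;
- $F(z)=z-x$ on a small disk about each $x\in X_n$;
- $F(z)=z/2$ on $\mathbb D_{3/2}$.

Apply Proposition 6.1 with $B=\overline{\mathbb D}$ and the closed sets $\psi_n(A_n)\cup X_n$. Put $\varphi_n=\Phi\circ\psi_n\circ\iota_n$ and $U_n=\varphi_n(\mathbb D)$. The maps $\varphi_n$ are conformal, and
$$f\circ\varphi_n=\varphi_{n+1}\circ g_n .$$
The $U_n$ are disjoint, and the iterates of $f$ tend to infinity uniformly on each of them. It remains to show that $U_n$ is the whole Fatou component $\Omega_n$ containing it.

First, $f(\partial U_n)\subset\partial U_{n+1}$. Otherwise some disk centered on $\partial U_n$ is mapped into a compact subset of $U_{n+1}$. The part of $\partial U_n$ in this disk has positive harmonic measure. So a set of radii of positive measure eventually lie in a sparse set $g_n^{-1}(\overline{\mathbb D}_r)$. This is impossible, since starlike functions have finite radial limits almost everywhere.

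The points of $\Phi(X_n)$ have bounded orbits, so $\Omega_n\subset\mathbb C\setminus\Phi(X_n)$. Suppose that $z\in\Omega_n\cap\partial U_n$. By the Schwarz–Pick lemma, the points $f^k(z)\in\partial U_{n+k}$ stay at bounded hyperbolic distance from $\varphi_{n+k}(0)$ in $\mathbb C\setminus\Phi(X_{n+k})$. But the quasiconformal map $\Phi$ distorts hyperbolic distances by an amount controlled by its dilatation, so these distances tend to infinity by the choice of the $X_n$.

Hence $\Omega_n=U_n$, and $(U_n)$ is an orbit of escaping wandering domains. A polynomial has only one escaping Fatou component, so $f$ is transcendental. ∎

**Proof of Theorem B.** Proposition 3.1 shows that (a) and (b) are equivalent. Theorem A, applied to the sequence $g,g,\dots$, shows that (a) implies (d). Clearly (d) implies (c), and the necessity argument above shows that (c) implies (a). ∎

## 7. Coexistence of different orbit relations in infinite degree

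**Proof of Theorem C.** Let $M(r)=\max_{|z|=r}|E(z)|$. Choose $R$ with $M(r)>r$ for $r\ge R$, and put $R_n=M^n(R)$. Consider
$$\Omega_n=\bigcup_{k\ge0}\{z:|E^k(z)|<R_{n+k}\}.$$
The union is increasing in $k$. So $E^{-1}(\Omega_{n+1})=\Omega_n$, and the components of $\Omega_n$ are simply connected. The complement of $\Omega_n$ is a level of the fast escaping set of $E$, and is nonempty [RS].

Let $D_n$ be the main component of $\Omega_n$. These domains increase, and $D_n\supset\mathbb D_{R_n}$. Moreover, $D_n$ is a component of $E^{-1}(D_{n+1})$. By Theorem B, the self-maps of $\mathbb D$ associated with $E:D_n\to D_{n+1}$ are almost proper. Theorem A provides $f$, $U_n$ and $\theta_n$.

Since the $U_n$ are disjoint, two points $z,w\in U_0$ lie in the same grand orbit exactly when $E^n(\theta_0(z))=E^n(\theta_0(w))$ for some $n$.

Now take $E(z)=cz^2e^z$. Its critical points are $0$ and $-2$, and the latter is fixed when $c=-e^2/2$. For a nearby $c\ne-e^2/2$, the map has an attracting fixed point $\xi$ near $-2$ with nonzero multiplier. Choose $R$ so large that $|\xi|<R$ and $|E|<R$ on the negative real axis. This axis then lies in every $D_n$, and $E\to0$ along it. So $E:D_n\to D_{n+1}$ is not proper, and hence has infinite degree [ERS, Proposition 1.1].

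A small disk about $\xi$ is mapped injectively into itself. Its preimage $W_1$ under $\theta_0$ therefore meets each grand orbit at most once.

Near $0$, the map $E$ is conjugate to $\zeta\mapsto\zeta^2$. In this coordinate, $E^n$ identifies $\zeta$ with $\omega\zeta$ whenever $\omega^{2^n}=1$. Let $W_2$ correspond to a small punctured disk in this coordinate. Then every point of $W_2$ is an accumulation point of its grand orbit. ∎

## References

[BEFRS] A. M. Benini, V. Evdoridou, N. Fagella, P. J. Rippon and G. M. Stallard, *Classifying simply connected wandering domains*, Math. Ann. 383 (2022).

[Bet] E. Betsakou, *Inner functions associated to lifts of transcendental entire functions*, arXiv:2606.20147.

[BF] B. Branner and N. Fagella, *Quasiconformal surgery in holomorphic dynamics*, Cambridge University Press, 2014.

[EFGP] V. Evdoridou, N. Fagella, L. Geyer and L. Pardo-Simón, *Grand orbit relations in wandering domains*, arXiv:2405.15667.

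[EL] A. E. Eremenko and M. Yu. Lyubich, *Examples of entire functions with pathological dynamics*, J. London Math. Soc. (2) 36 (1987).

[EMR] V. Evdoridou, D. Martí-Pete and L. Rempe, *Wandering dynamics of transcendental functions*, arXiv:2602.09952.

[ERS] V. Evdoridou, L. Rempe and D. J. Sixsmith, *Fatou's associates*, Arnold Math. J. 6 (2020), 459–493.

[McS] C. T. McMullen and D. P. Sullivan, *Quasiconformal homeomorphisms and dynamics III. The Teichmüller space of a holomorphic dynamical system*, Adv. Math. 135 (1998).

[Pom] Ch. Pommerenke, *Boundary behaviour of conformal maps*, Springer, 1992.

[Ran] T. Ransford, *Potential theory in the complex plane*, Cambridge University Press, 1995.

[RS] P. J. Rippon and G. M. Stallard, *Fast escaping points of entire functions*, Proc. London Math. Soc. (3) 105 (2012).
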